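\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\qd}{\mathbin{\triangleright}}
\newcommand{\Sym}{\mathfrak S}

\theoremstyle{plain}
\newtheorem{introtheo}{Theorem}
\renewcommand{\theintrotheo}{\Alph{introtheo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmq}[lem]{Remark}
\numberwithin{equation}{section}

\title{Quandle colourings and profinite peripheral systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

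\maketitle

\begin{abstract}
By a theorem of Darn\'e, three invariants of a finitely generated quandle carry the same information: its numbers of morphisms to finite quandles, its profinite completion, and the profinite completion of its peripheral system. We give a short, self-contained proof. The quandle and its enveloping group are divided by the same sequence of finite-index subgroups, so that one counting argument matches the quandles and the groups together. No theory of topological or profinite quandles is needed.
\end{abstract}

\section*{Introduction}

Clark, Elhamdadi, Saito and Yeatman~\cite{CESY} conjectured that counting colourings by finite quandles is enough to recognise a knot, up to reversed mirror image. Darn\'e~\cite{Darne} recently translated this conjecture, and its extension to links, into a question of profinite rigidity. He points out that experts expected such a translation, and he establishes it by developing a theory of topological and profinite quandles. The purpose of this note is to obtain it directly.

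\paragraph{Main result}
We prove the main theorem of~\cite{Darne}, in its full generality. Here $\widehat Q$ is the profinite completion of a quandle $Q$ and $\mathcal P(Q)$ is its peripheral system; the definitions are recalled in~\S\ref{sec_def}.

\begin{introtheo}[Darn\'e]\label{main}
Let $Q$ and $R$ be two finitely generated quandles. Each of the conditions below implies the other two.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt,topsep=4pt]
\item $\#\Hom(Q,X)=\#\Hom(R,X)$ whenever $X$ is a finite quandle.
\item There is an isomorphism of topological quandles $\widehat Q\cong\widehat R$.
\item There is an equivalence between $\widehat{\mathcal P(Q)}$ and $\widehat{\mathcal P(R)}$.
\end{enumerate}
\end{introtheo}

The proof in~\cite{Darne} first recovers $\widehat Q$ from the numbers of morphisms, and then rebuilds the completed enveloping group and its action from the topological quandle $\widehat Q$. Most of the machinery serves this second stage, which we avoid by keeping the group throughout. Let $G$ be the enveloping group of $Q$, and let $N_n$ be the intersection of the kernels of all morphisms from $G$ to the symmetric group $\Sym_n$. Define $G'$ and $N'_n$ from $R$ in the same way. Under condition~(1), there is a surjection $Q\twoheadrightarrow R/N'_n$, and \emph{every} such surjection induces two compatible isomorphisms of finite objects:
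\[Q/N_n\cong R/N'_n\qquad\text{and}\qquad G/N_n\cong G'/N'_n.\]
K\"onig's lemma lets us pass to the limit, and (3) is then read off from orbits and stabilisers.

\paragraph{Counting morphisms}
Deducing an isomorphism from numbers of morphisms is an idea of Lov\'asz~\cite{Lovasz}. The passage from finite quotients to profinite completions, by comparing the sizes of canonical quotients and using compactness, comes from the work of Dixon, Formanek, Poland and Ribes on groups~\cite{DFPR}. Like Darn\'e, we follow this pattern. The equivalence of (1) and (2) is also a special case of a theorem of Reggio on profinite algebras~\cite[Th.~6.3]{Reggio}. Biswas and Singh~\cite[\S3]{BS} give a version for groups with marked elements, in their work on recognising knots from finite quotients. Neither of these two statements relates quandle colourings to condition~(3), and we use neither.

\paragraph{Quandles and groups}
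Augmented quandles, their relation to the enveloping group, and the description of a quandle by cosets are due to Joyce~\cite{Joyce}. Finite quotients of a group are used to produce finite quotients of a quandle in~\cite{BSS}, and profinite coset quandles appear in~\cite{BCJVY}. The quotients $Q/N$, and the computation of stabilisers that enters our Lemma~\ref{lem_orbits}, can be found in~\cite[\S5.1 and \S5.3]{Darne}. Our contribution is to run the counting argument on the pairs $(Q/N_n,G/N_n)$, whose universal property (Lemma~\ref{lem_univ}) makes the reconstruction of the group unnecessary.

\paragraph{Outline of the paper}
After the definitions (\S\ref{sec_def}), we introduce these pairs and describe their limit (\S\ref{sec_trunc}). The theorem and its application to links are proved in~\S\ref{sec_proof}, which ends with a comparison with~\cite{Darne}. Besides elementary facts on projective limits and compact spaces, the proof of Theorem~\ref{main} quotes only K\"onig's lemma: \emph{a projective sequence of nonempty finite sets has a nonempty limit}.

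\section{Quandles and peripheral systems}\label{sec_def}

This section fixes the terminology, which is standard.

\subsection{Basic definitions}\label{par_basic}

A \emph{quandle} is a set $Q$ with a law $\qd$ such that each map $\sigma_x=x\qd(-)$ is an automorphism of $(Q,\qd)$ fixing $x$. Its \emph{enveloping group} $G$ has one generator $\eta(x)$ for each $x\in Q$, subject to the relations $\eta(x\qd y)=\eta(x)\eta(y)\eta(x)^{-1}$. The $\sigma_x$ satisfy these relations, so $G$ acts on $Q$ by $\eta(x)\cdot y=x\qd y$.

Suppose that a finite set $S$ generates $Q$, that is, no proper subquandle contains $S$. Then $\Hom(Q,X)$ is finite for every finite quandle $X$. The subquandles $\eta^{-1}(\langle\eta(S)\rangle)$ and $G\cdot S$ contain $S$, so both are equal to $Q$. Hence \emph{$G$ is finitely generated and has finitely many orbits in~$Q$}.

The \emph{profinite completions} $\widehat Q$ and $\widehat G$ are the projective limits of the finite quotients of $Q$ and of $G$. They are compact Hausdorff, and the images of $Q$ and $G$ in them are dense. We use the same letter for an element and for its image in the completion.

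\subsection{Peripheral systems}

\begin{nota}
From now on, $Q$ is a finitely generated quandle with enveloping group $G$. We choose any representatives $(q_i)_{i\in I}$ of the $G$-orbits, we write $H_i$ for the stabiliser of $q_i$ in $G$, and we put $z_i=\eta(q_i)$. For a second finitely generated quandle $R$, the corresponding objects are called $G'$, $(r_j)_{j\in J}$, $H'_j$ and $z'_j$.
\end{nota}

\begin{defi}\label{def_equiv}
The \emph{peripheral system} of $Q$ is $\mathcal P(Q)=(G,(H_i,z_i)_{i\in I})$. Its \emph{profinite completion} is $\widehat{\mathcal P(Q)}=(\widehat G,(\overline H_i,z_i)_{i\in I})$, the bar denoting the closure of the image in $\widehat G$. An \emph{equivalence} from $\widehat{\mathcal P(Q)}$ to $\widehat{\mathcal P(R)}$ consists of an isomorphism of topological groups $\varphi:\widehat G\to\widehat G'$, a bijection $u:I\to J$ and elements $g_i\in\widehat G'$ such that, for all $i\in I$,
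\begin{equation}\label{eq_equiv}
\varphi(\overline H_i)=g_i\,\overline H'_{u(i)}\,g_i^{-1}
\qquad\text{and}\qquad
\varphi(z_i)=g_i\,z'_{u(i)}\,g_i^{-1}.
\end{equation}
\end{defi}

\begin{rmq}
These are the isomorphisms of the category used in~\cite[\S5]{Darne}. For a morphism $(\varphi,u,(g_i))$ of that category, $\varphi$ and $u$ need not be bijective, the first equality in~\eqref{eq_equiv} is weakened to $\subseteq$, and only the coset $g_i\overline H'_{u(i)}$ is recorded. Following it by $(\psi,v,(h_j))$ gives $(\psi\varphi,vu,(k_i))$, where $k_i=\psi(g_i)h_{u(i)}$. If the two morphisms are inverse to each other, then $\psi=\varphi^{-1}$, $v=u^{-1}$ and $k_i\in\overline H_i$. So $\psi(g_i\overline H'_{u(i)}g_i^{-1})\subseteq k_i\overline H_ik_i^{-1}=\overline H_i$, which is the missing inclusion. Conversely, an equivalence has an inverse, with $h_{u(i)}=\varphi^{-1}(g_i)^{-1}$.
\end{rmq}

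\subsection{Augmented quandles}

\begin{defi}[\cite{Joyce}]
An \emph{augmented quandle} $(X,F)$ consists of a quandle $X$, a group $F$ acting on $X$, and a map $\eta:X\to F$ such that, for $x,y\in X$ and $g\in F$,
\begin{equation}\label{eq_aug}
x\qd y=\eta(x)\cdot y\qquad\text{and}\qquad \eta(g\cdot x)=g\,\eta(x)\,g^{-1}.
\end{equation}
A \emph{morphism} $(f,\varphi):(X,F)\to(X',F')$ consists of a map $f:X\to X'$ and a group morphism $\varphi:F\to F'$ such that, for $x\in X$ and $g\in F$,
\begin{equation}\label{eq_mor}
f(g\cdot x)=\varphi(g)\cdot f(x)\qquad\text{and}\qquad \varphi(\eta(x))=\eta(f(x)).
\end{equation}
\end{defi}

The map $f$ is then a quandle morphism, since $f(x\qd y)=\varphi(\eta(x))\cdot f(y)=f(x)\qd f(y)$.

\begin{ex}\label{ex_aug}
The pair $(Q,G)$ is an augmented quandle: the second identity in~\eqref{eq_aug} need only be checked when $g$ is a generator, and it is then a defining relation. For any quandle $X$, the pair $(X,\Aut(X))$ is one too, with $\eta(x)=\sigma_x$.
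\end{ex}

\section{Finite truncations}\label{sec_trunc}

We now build a single tower of finite augmented quandles that computes both $\widehat Q$ and $\widehat G$.

\subsection{Definition and universal property}

\begin{defi}
For $n\geqslant1$, let $N_n$ be the intersection of the kernels of all group morphisms $G\to\Sym_n$. The \emph{$n$-th truncation} of $Q$ is the pair $(Q_n,G_n)$, where $G_n=G/N_n$ and $Q_n=Q/N_n$ is the set of $N_n$-orbits in $Q$. The $n$-th truncation of $R$ is denoted by $(R_n,G'_n)$.
\end{defi}

Since $G$ is finitely generated, it has finitely many morphisms to $\Sym_n$, and together they embed $G_n$ in a finite power of $\Sym_n$. So $G_n$ is finite. It acts on $Q_n$, and the classes of the $q_i$ represent the orbits, so $Q_n$ is finite too.

For $g\in N_n$ we have $\eta(g\cdot x)=g\eta(x)g^{-1}\in\eta(x)N_n$, so $\eta$ descends to a map $Q_n\to G_n$, whose image generates $G_n$. Define a law on $Q_n$ by $x\qd y=\eta(x)\cdot y$. Its left multiplications are bijective, and it is preserved by the projection $Q\twoheadrightarrow Q_n$. Hence $Q_n$ is a quotient quandle of $Q$, and $(Q_n,G_n)$ is an augmented quandle. Finally, $\Sym_n\subseteq\Sym_{n+1}$ gives $N_{n+1}\subseteq N_n$, so the truncations form a projective sequence.

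\begin{lem}\label{lem_univ}
Let $(X,F)$ be an augmented quandle such that $F$ embeds in a power of $\Sym_n$. Then every quandle morphism $e:Q\to X$ induces a morphism $(f,\varphi):(Q_n,G_n)\to(X,F)$, where $f$ sends the class of $x$ to $e(x)$.
\end{lem}

\begin{proof}
By~\eqref{eq_aug}, the elements $\eta(e(x))$ of $F$ satisfy the defining relations of $G$. So there is a group morphism $\rho:G\to F$ with $\rho(\eta(x))=\eta(e(x))$. The elements $g\in G$ such that $e(g\cdot y)=\rho(g)\cdot e(y)$ for all $y\in Q$ form a subgroup. This subgroup contains each $\eta(x)$, because $e(x\qd y)=e(x)\qd e(y)$, so it is all of $G$. Each coordinate of $\rho$ is a morphism to $\Sym_n$, so $\rho$ is trivial on $N_n$. Therefore $e$ is constant on $N_n$-orbits, and $(e,\rho)$ descends to $(Q_n,G_n)$.
\end{proof}

\subsection{Profinite completions}\label{par_limit}

A finite quotient of $G$ embeds in some $\Sym_n$, so its quotient map factors through $G_n$. If $X$ is a finite quotient of $Q$, then $\Aut(X)$ embeds in some $\Sym_n$, so Lemma~\ref{lem_univ}, applied to $(X,\Aut(X))$, shows that $Q\twoheadrightarrow X$ factors through $Q_n$. Both sequences are thus cofinal among finite quotients, and
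\begin{equation}\label{eq_lim}
\widehat Q=\varprojlim Q_n,\qquad \widehat G=\varprojlim G_n.
\end{equation}
In particular $(\widehat Q,\widehat G)$ is an augmented quandle. Its action and its map $\eta$ are defined coordinate by coordinate, so they are continuous.

\begin{lem}\label{lem_orbits}
The $q_i$ represent the $\widehat G$-orbits of $\widehat Q$, and the stabiliser of $q_i$ in $\widehat G$ is $\overline H_i$.
\end{lem}

\begin{proof}
The finite union $\bigcup_i\widehat G\cdot q_i$ is compact and contains the dense image of $Q$, so it is all of $\widehat Q$. The $q_i$ lie in distinct orbits, since they already do in $Q_n$.

An element $g\in G$ fixes the class of $q_i$ in $Q_n$ if and only if $g\cdot q_i\in N_n\cdot q_i$, that is, $g\in N_nH_i$. So the stabiliser of this class in $G_n$ is the image of $H_i$. By~\eqref{eq_lim}, an element of $\widehat G$ therefore fixes $q_i$ if and only if its image in every $G_n$ lies in the image of $H_i$. This says exactly that it belongs to $\overline H_i$.
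\end{proof}

\section{Colourings and peripheral systems}\label{sec_proof}

We first compare $Q$ and $R$ at one finite level. The theorem then follows by passing to the limit.

\subsection{Numbers of morphisms and truncations}

Let $\Sur(Q,X)$ denote the set of surjective quandle morphisms from $Q$ to $X$.

\begin{prop}\label{prop_level}
Fix $n\geqslant1$, and suppose that $\#\Hom(Q,X)=\#\Hom(R,X)$ whenever $X$ is a subquandle of $Q_n$ or of $R_n$. Then $\Sur(Q,R_n)$ is nonempty, and each of its elements induces an isomorphism $(Q_n,G_n)\cong(R_n,G'_n)$.
\end{prop}

\begin{proof}
Sorting morphisms by their image gives
\[\#\Hom(Q,X)=\sum_{Y\text{ subquandle of }X}\#\Sur(Q,Y),\]
and likewise for $R$. By induction on $\#X$, we get $\#\Sur(Q,X)=\#\Sur(R,X)$ for each $X$ as in the statement. Taking $X=R_n$ and $X=Q_n$ shows that $\Sur(Q,R_n)$ and $\Sur(R,Q_n)$ are nonempty.

The group $G'_n$ embeds in a power of $\Sym_n$, so by Lemma~\ref{lem_univ} any $e\in\Sur(Q,R_n)$ induces a morphism $(f,\varphi):(Q_n,G_n)\to(R_n,G'_n)$. The map $f$ is onto. So is $\varphi$, whose image contains the generating set $\eta(R_n)$. Thus $\#Q_n\geqslant\#R_n$ and $\#G_n\geqslant\#G'_n$. An element of $\Sur(R,Q_n)$ gives the opposite inequalities, so $f$ and $\varphi$ are bijective.
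\end{proof}

\begin{rmq}
The proposition also says where to look for a distinguishing quandle: if the $n$-th truncations are not isomorphic, then $Q$ and $R$ have different numbers of morphisms to some subquandle of $Q_n$ or of $R_n$.
\end{rmq}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Rightarrow(3)$. The sets $\Sur(Q,R_n)$ are finite, and they are nonempty by Proposition~\ref{prop_level}. Composition with $R_{n+1}\twoheadrightarrow R_n$ makes them into a projective sequence, so K\"onig's lemma provides a compatible family of surjections $e_n:Q\twoheadrightarrow R_n$. By the same proposition, these induce isomorphisms
\[(f_n,\varphi_n):(Q_n,G_n)\cong(R_n,G'_n).\]
For $x\in Q$, they send the classes of $x$ and $\eta(x)$ to $e_n(x)$ and $\eta(e_n(x))$, so they commute with the projections from level $n+1$ to level $n$. By~\eqref{eq_lim}, their limit is an isomorphism $(f,\varphi):(\widehat Q,\widehat G)\cong(\widehat R,\widehat G')$, and both of its components are homeomorphisms.

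Being an equivariant bijection, $f$ matches orbits with orbits. By Lemma~\ref{lem_orbits}, there are thus a bijection $u:I\to J$ and elements $g_i\in\widehat G'$ such that
\[f(q_i)=g_i\cdot r_{u(i)}.\]
Taking the stabiliser of each side gives the first equality of~\eqref{eq_equiv}. Applying $\eta$ to each side gives the second one.

\medskip
$(3)\Rightarrow(2)$. Let $(\varphi,u,(g_i))$ be an equivalence, and put $s_i=g_i\cdot r_{u(i)}$. By Lemma~\ref{lem_orbits} and~\eqref{eq_equiv}, the $s_i$ represent the orbits of $\widehat R$, the stabiliser of $s_i$ is $\varphi(\overline H_i)$, and $\eta(s_i)=\varphi(z_i)$. Hence the formula
\[f(g\cdot q_i)=\varphi(g)\cdot s_i\qquad(g\in\widehat G,\ i\in I)\]
defines a $\varphi$-equivariant bijection $f:\widehat Q\to\widehat R$, and $\eta(f(g\cdot q_i))=\varphi(gz_ig^{-1})=\varphi(\eta(g\cdot q_i))$. So $(f,\varphi)$ satisfies~\eqref{eq_mor}, and $f$ is an isomorphism of quandles.

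The map $(g,i)\mapsto g\cdot q_i$ from $\widehat G\times I$ to $\widehat Q$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Its composite with $f$ is continuous, so $f$ is continuous. As a continuous bijection of compact Hausdorff spaces, $f$ is a homeomorphism.

\medskip
$(2)\Rightarrow(1)$. A morphism from $Q$ to a finite quandle $X$ factors through a finite quotient of $Q$, so it extends to a continuous morphism $\widehat Q\to X$. The extension is unique, by density. Thus $\#\Hom(Q,X)$ is the number of continuous morphisms from $\widehat Q$ to $X$, and the same holds for~$R$.
\end{proof}

\subsection{Application to links}

Let $L$ be an oriented link in $\mathbb S^3$ and let $Q_L$ be its fundamental quandle. We use the same classical facts as~\cite{Darne}, for which see~\cite{Joyce,Matveev,FR}. The quandle $Q_L$ is generated by the finitely many arcs of a diagram, and the colourings of that diagram by $X$ are the morphisms $Q_L\to X$. Moreover, $\mathcal P(Q_L)$ is the peripheral system of $L$: the enveloping group is $\pi_1(\mathbb S^3-L)$, the orbits correspond to the components, $H_i$ is the peripheral subgroup of the $i$-th component, and $z_i$ is its meridian. Theorem~\ref{main} therefore gives the statement for links in~\cite[\S5.3]{Darne}:

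\begin{cor}
Two oriented links have equivalent profinitely completed peripheral systems exactly when no finite quandle tells them apart by its number of colourings.\qed
\end{cor}

\subsection{Relation to previous work}

To go from (2) to (3), Darn\'e puts a topology on the enveloping group of a topological quandle~\cite[\S3.3]{Darne}. He identifies the completion of the enveloping group of $\widehat Q$ with $\widehat G$ (\S4.2 there), extends the action to this completion (\S4.3), and studies the profinite space of orbits (\S4.4). He then constructs functors in both directions between profinite quandles and profinite peripheral systems (\S5.2). Quoting~\cite{Reggio} for the equivalence of (1) and (2) would leave all of these steps in place.

Here, the enveloping group of $\widehat Q$ never appears. The group isomorphism is produced at each finite level along with the quandle isomorphism, and the action of $\widehat G$ on $\widehat Q$ is given by~\eqref{eq_lim}. What remains of those steps is Lemma~\ref{lem_orbits} and the orbit--stabiliser correspondence. The same tower also replaces the study of congruences of bounded index in~\cite[\S1.4 and \S2.2]{Darne}.

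Darn\'e's constructions do yield more than Theorem~\ref{main}. His results on algebras over a Lawvere theory and on arbitrary profinite quandles, including his criterion for profiniteness, are not reproved here.

\end{document}
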